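# A short proof of Takagi's inversion of adjunction in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a normal $\mathbb Q$-Gorenstein subvariety of a smooth variety $X$. Using tight closure, Takagi proved that if $(Z,Y|_Z)$ is klt (resp. lc), then $(X,Y+Z)$ is plt (resp. lc) near $Z$. We give a short proof in characteristic zero. Both cases follow from one lifting lemma, which is read off from a commutative square on a log resolution.

## 1. Introduction

Varieties are integral and defined over an arbitrary field $k$ of characteristic zero.

**Theorem.** *Let $X$ be a smooth variety, and let $Y=\sum t_iY_i$ be a finite formal combination of closed subschemes $Y_i\subsetneq X$ with real coefficients $t_i>0$. Let $Z\subsetneq X$ be a normal closed subvariety not contained in $\bigcup Y_i$. Let $B\ge 0$ be an $\mathbb R$-divisor on $Z$ such that $K_Z+B$ is $\mathbb R$-Cartier.*

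*(a) If $(Z,B+Y|_Z)$ is klt, then $(X,Y+Z)$ is plt near $Z$. More precisely, over a neighbourhood of $Z$ all its log discrepancies are positive, except that $Z$ itself has log discrepancy $0$ if it is a divisor.*

*(b) If $(Z,B+Y|_Z)$ is lc, then $(X,Y+Z)$ is lc near $Z$.*

The case $B=0$ is the main theorem of Takagi [T1, Theorems 4.1(2) and 4.2].

### Previous work

The only earlier proof I know that covers every $\mathbb Q$-Gorenstein $Z$ is Takagi's. It reduces modulo $p$ and uses the Hara–Yoshida theorem [HY] that multiplier ideals reduce to generalized test ideals. That theorem rests on resolution, duality and a vanishing theorem of Deligne–Illusie type. Takagi then develops F-singularities of pairs, proves Fedder-type criteria and the inclusion $(I^{[q]}:I)\subset I^{q-1}$, and returns to characteristic zero. The lc case also needs a restriction theorem for test ideals and a further tight closure argument along the non-klt locus of $Z$.

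For local complete intersections of codimension $r$, jet schemes give the sharper result with $rZ$ in place of $Z$ [EMY, EM1]. This was extended to $\mathbb Q$-Gorenstein $Z$ by Kawakita [K2] and Ein–Mustață [EM2], and versions for adjoint ideals are due to Takagi [T2] and Eisenstein [E]. These extensions put an extra boundary, the l.c.i. defect, on $Z$, so their hypothesis is stronger than that of the Theorem. For example, it fails for the klt singularity $\frac13(1,1,1)\subset\mathbb A^{10}$. Hacon's inversion of adjunction in higher codimension [H] has a different hypothesis: $Z$ must already be an lc centre of a given pair on $X$.

### What is new

The contribution is the proof, which occupies Sections 3 and 4. Its inputs are resolution of singularities, relative Kawamata–Viehweg vanishing, and duality for a birational morphism of smooth varieties. It uses no reduction modulo $p$, tight closure, jet schemes or minimal model program. It assumes no case of inversion of adjunction. The boundary $B$, which does not appear in Takagi's lc theorem, requires no extra work.

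Several ideas are borrowed.

* Lemma 1 is a valuative counterpart of [T1, Corollary 3.13]. Its proof imitates Fedder's lifting of Frobenius splittings [Fe], with a resolution in place of Frobenius. Step 3 of that proof parallels an argument of Iyengar in characteristic $p$ [GMS, Remark 3.2].
* The use of maps out of a derived direct image to study singularities goes back to Kovács [Ko]. See also [ST, RS].
* The deduction of (b) adapts Kawakita's iteration for divisors [K1]. We replace his infinite sequence of ideals by one extremal choice of a function.

## 2. Notation and standard tools

We identify a prime divisor over a variety with its valuation. Its *centre* is the closure of its image in the variety. The letter $v$ denotes a divisor over $X$, and $w$ a divisor over $Z$. If they appear on resolutions $f:W\to X$ and $g:V\to Z$, put
$$A_X(v)=1+\operatorname{coeff}_v K_{W/X},\qquad A_{Z,B}(w)=1+\operatorname{coeff}_w\bigl(K_V-g^*(K_Z+B)\bigr).$$
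For a formal product $\mathfrak b=\prod\mathfrak b_i^{s_i}$ of ideals on $X$, put $v(\mathfrak b)=\sum s_i\,v(\mathfrak b_i)$ and $w(\mathfrak b)=\sum s_i\,w(\mathfrak b_i\mathcal O_Z)$.

Let $I$ be the ideal of $Z$, let $\mathfrak a_i$ be the ideal of $Y_i$, and let $\mathfrak a=\prod\mathfrak a_i^{t_i}$. The log discrepancies of $(X,Y+Z)$ and of $(Z,B+Y|_Z)$ are, respectively,
$$a(v):=A_X(v)-v(\mathfrak a)-v(I)\qquad\text{and}\qquad A_{Z,B}(w)-w(\mathfrak a).$$
A pair is klt (resp. lc) if all its log discrepancies are $>0$ (resp. $\ge0$). It suffices to check this on one log resolution [KM, §2.3].

We use three standard theorems.

**(R) Resolution** [Hi; KM, Lemma 2.45]. Projective log resolutions exist. They can be chosen to be isomorphisms wherever the variety is smooth and the given ideals and divisors are trivial. Any divisor over a variety appears after finitely many blow-ups of its successive centres.

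**(V) Vanishing** [KMM, Theorem 1-2-3; Fu, §3.2 for real coefficients]. Let $h:T'\to T$ be projective and birational, with $T'$ smooth. Let $L$ be an $h$-nef $\mathbb R$-divisor whose fractional part has simple normal crossing support. Then $R^ih_*\mathcal O_{T'}(K_{T'}+\lceil L\rceil)=0$ for $i>0$.

**(D) Duality** [RD, III.11; Hu, Theorem 3.34]. Let $f:W\to X$ be a projective birational morphism of smooth varieties. On bounded derived categories of coherent sheaves, $Rf_*$ has the right adjoint
$$f^!M=Lf^*M\otimes\mathcal O_W(K_{W/X}).$$
The adjunction commutes with restriction to open subsets of $X$, and it is the tautological one where $f$ is an isomorphism.

## 3. The lifting lemma

**Lemma 1.** *Let $X,Z,B$ be as in the Theorem, with $X=\operatorname{Spec}R$ affine. Let $\mathfrak b=\prod\mathfrak b_i^{s_i}$, where $s_i>0$ and $\mathfrak b_i\not\subset I$. Suppose that $0\neq\gamma\in R/I$ satisfies*
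$$w(\gamma)+A_{Z,B}(w)>w(\mathfrak b)\quad\text{for every divisor } w \text{ over } Z.\tag{1}$$
*Let $v$ be a divisor over $X$ whose centre does not contain $Z$. Then $\gamma$ has a lift $c\in R$ such that*
$$v(c)+A_X(v)>v(\mathfrak b)+v(I).\tag{2}$$

*Proof.* By (R), choose a log resolution $f:W\to X$ of $\mathfrak b$ that is an isomorphism over the generic point of $Z$, and on which $v$ is a prime divisor $E$. Let $Z'\subset W$ be the strict transform of $Z$. Choose a log resolution $g:V\to Z$ of $(Z,B)$ that factors through $Z'$, and let $j:V\to W$ be the induced map.

Write $\mathfrak b_i\mathcal O_W=\mathcal O_W(-G_i)$, and put
$$K=K_{W/X},\qquad D=\Bigl\lfloor\sum s_iG_i\Bigr\rfloor,\qquad N=\bigl\lceil K_V-g^*(K_Z+B)\bigr\rceil .$$
Apply (V) to the relatively nef divisors $-\sum s_iG_i$ and $-g^*(K_Z+B)$. This gives
$$Rf_*\mathcal O_W(K-D)=f_*\mathcal O_W(K-D)=:J\subset\mathcal O_X,\tag{3}$$
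$$Rg_*\mathcal O_V(N)=g_*\mathcal O_V(N)\subset\mathcal O_Z.\tag{4}$$
The inclusions hold because $X$ and $Z$ are normal and the divisors $f_*(K-D)$ and $g_*N$ are $\le0$.

*Step 1: the hypothesis gives a map $\alpha$.* The support of $\sum G_i$ does not contain $Z'$. So $j^*D$ is defined, and its coefficient at a prime divisor $w$ of $V$ is at most $w(\mathfrak b)$. By (1), all coefficients of the integral divisor $\operatorname{div}_V(\gamma)+N-j^*D$ exceed $-1$. This divisor is therefore effective, and $h\mapsto\gamma\cdot j^*h$ defines
$$\alpha:\ \mathcal O_W(D)\longrightarrow j_*\mathcal O_V(N)\longrightarrow Rj_*\mathcal O_V(N).$$

*Step 2: duality gives a map $\beta$.* By (4) we have a map $Rf_*Rj_*\mathcal O_V(N)=Rg_*\mathcal O_V(N)\to\mathcal O_Z$ on $X$. Let
$$\beta:\ Rj_*\mathcal O_V(N)\longrightarrow f^!\mathcal O_Z$$
be its adjoint under (D).

*Step 3: the composite lifts.* Let $M$ be a finitely generated $R$-module. The projection formula and (3) give, naturally in $M$,
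$$\operatorname{Hom}\bigl(\mathcal O_W(D),f^!M\bigr)=H^0\bigl(W,\,Lf^*M\otimes\mathcal O_W(K-D)\bigr)=H^0\bigl(M\otimes^L_RJ\bigr)=M\otimes_RJ .$$
This functor takes the surjection $R\to R/I$ to a surjection. Hence $\beta\alpha$ lifts to a map $\mathcal O_W(D)\to f^!\mathcal O_X=\mathcal O_W(K)$, which is multiplication by some $c\in J\subset R$. Taking cohomology sheaves in degree $0$, we obtain a commutative square
$$
\begin{array}{ccc}
\mathcal O_W(D)&\xrightarrow{\quad c\quad}&\mathcal O_W(K)\\[2pt]
{\scriptstyle\gamma}\big\downarrow&&\big\downarrow\\[2pt]
j_*\mathcal O_V(N)&\xrightarrow{\ \mathcal H^0(\beta)\ }&\mathcal O_W(K)/I\,\mathcal O_W(K)
\end{array}
$$
in which the right arrow is the quotient map.

*Step 4: read the square at two points.* At the generic point of $Z'$, both bottom stalks are the function field $k(Z)$. The bottom arrow is the identity there, since $f$ and $g$ are isomorphisms over the generic point of $Z$. Thus $c$ is a lift of $\gamma$.

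The generic point of $E$ does not lie on $Z'$: otherwise $E=Z'$, and $v$ would have centre $Z$. So the lower left stalk at this point is zero, and $c\,\mathcal O_W(D)\subset I\,\mathcal O_W(K)$ there. This says that
$$v(c)-\lfloor v(\mathfrak b)\rfloor\ \ge\ v(I)-\bigl(A_X(v)-1\bigr).$$
Since $\lfloor v(\mathfrak b)\rfloor+1>v(\mathfrak b)$, inequality (2) follows. ∎

## 4. Proof of the Theorem

For (b) we need a well-known elementary bound, whose proof we include.

**Lemma 2.** *Let $v$ be a divisor over the smooth variety $X$, and let $x$ be a closed point of its centre. There is a constant $C>0$ such that $v(h)\le C\operatorname{ord}_x(h)$ for all nonzero $h\in\mathcal O_{X,x}$.*

*Proof.* Let $\partial_1,\dots,\partial_n$ be the partial derivatives with respect to regular parameters at $x$. The valuation ring $\mathcal O_v\supset\mathcal O_{X,x}$ is a localization of a finitely generated $k$-algebra. So there is $C\ge1$ with $v(\partial_iy)\ge1-C$ for all $y\in\mathcal O_v$ and all $i$. Writing $h$ as a unit times a power of a uniformizer, the Leibniz rule gives $v(\partial_ih)\ge v(h)-C$.

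If $m=\operatorname{ord}_x(h)$, then some $m$-fold partial derivative of $h$ is a unit at $x$, because the characteristic is zero. Hence $0\ge v(h)-Cm$. ∎

Now let $v$ be a divisor over $X$ whose centre meets $Z$. We claim that $a(v)>0$ in case (a), unless $v$ is the divisor $Z$ itself, and that $a(v)\ge0$ in case (b).

Suppose first that the centre contains $Z$. Shrinking $X$ around the generic point of $Z$, we may assume that $Y$ is empty and that $Z$ is smooth, of codimension $r$. If $r=1$, then $(X,Z)$ is a smooth pair and the claim is clear. If $r\ge2$, the blow-up of $Z$ is a log resolution whose exceptional divisor has log discrepancy $r-1>0$, so $(X,Z)$ is klt.

Suppose now that the centre does not contain $Z$. Choose a closed point $x\in Z$ in the centre, and replace $X$ by an affine neighbourhood $\operatorname{Spec}R$ of $x$.

**The klt case.** The hypothesis is exactly (1) for $\gamma=1$ and $\mathfrak b=\mathfrak a$. The lift $c$ given by Lemma 1 is a unit at $x$, so $v(c)=0$. Then (2) reads $a(v)>0$.

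**The lc case.** Choose $0\ne\gamma\in R/I$ that vanishes on $\operatorname{Sing}Z$, on $\operatorname{Supp}B$ and on every $Y_i\cap Z$. Every lift of $\gamma$ has order at $x$ at most the order of $\gamma$ in $\mathcal O_{Z,x}$, which is finite. By Lemma 2, we may therefore choose a lift $c\in R$ with $v(c)$ **maximal**.

Let $0<s<1$. For every divisor $w$ over $Z$,
$$\bigl(A_{Z,B}(w)-w(\mathfrak a)\bigr)+(1-s)\,w(\gamma)>0 .$$
Indeed, both terms are nonnegative. If $w(\gamma)=0$, then at the generic point of the centre of $w$ the variety $Z$ is smooth and the boundary is empty, so the first term is positive.

Thus (1) holds for $\mathfrak b=\mathfrak a\cdot(c)^s$. Lemma 1 gives a lift $c'$ of $\gamma$ with
$$v(c')+A_X(v)>v(\mathfrak a)+s\,v(c)+v(I).$$
By maximality $v(c')\le v(c)$, so $a(v)>-(1-s)\,v(c)$. Letting $s\to1$ gives $a(v)\ge0$. This proves the claim.

**The neighbourhood.** Return to the original $X$, and fix a log resolution of $(X,Y+Z)$. In case (a), consider the divisors $v\neq Z$ on it with $a(v)\le0$. In case (b), consider those with $a(v)<0$. There are finitely many, and by the claim their centres miss $Z$. Let $U\supset Z$ be the complement of these centres.

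In case (b), the pair is lc on $U$. In case (a), it is klt on $U\setminus Z$, and the claim covers the divisors with centre in $Z$. ∎

## 5. Complements

The proof of the Theorem is complete. This section recovers two companion statements of [T1].

### 5.1. Admissible pairs

Theorem 4.1(1) of [T1] concerns an effective $\mathbb R$-divisor $\Delta$ on $X$ whose support does not contain the normal subvariety $Z$. It says that if $(Z,\Delta|_Z)$ is admissible in Nakayama's sense, then $(X,\Delta+Z)$ is plt near $Z$.

For an admissible pair there is, locally on $Z$, a $\mathbb Q$-divisor $\Delta'\ge\Delta|_Z$ with $(Z,\Delta')$ klt ([N], Lemma A.1.3 in the numbering used in [T1]). Now apply part (a) with $Y=\Delta$ and $B=\Delta'-\Delta|_Z$.

### 5.2. The statement in characteristic $p$

The introduction of [T1] also states the characteristic $p$ result on which its proof is based, Theorem 3.11(1). We did not need it, but Takagi's argument for it can be shortened by omitting the computation at the minimal primes of $I$.

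Let $R$ be an F-finite regular local ring of characteristic $p$, let $0\ne I\subsetneq R$ be a radical ideal, and put $S=R/I$. For $q=p^e$, say that an element $d$ of a reduced ring $T$ *splits at level $q$* if some $T$-linear map $T^{1/q}\to T$ sends $d^{1/q}$ to $1$.

**Proposition.** *If the image in $S$ of $d\in R$ splits at level $q$, then $ud$ splits at level $q$ in $R$ for some $u\in I^{q-1}$.*

*Proof.* Since $R^{1/q}$ is free over $R$, the given map lifts to a map $\varphi:R^{1/q}\to R$. Then $\varphi(I^{1/q})\subset I$, and $\varphi(d^{1/q})$ is a unit. By Fedder's lemma [Fe, Lemma 1.6], $\varphi=\Phi(u^{1/q}\,\cdot\,)$, where $\Phi$ generates $\operatorname{Hom}_R(R^{1/q},R)$ over $R^{1/q}$ and $uI\subset I^{[q]}$. In particular $ud$ splits at level $q$.

Put $H=I^{q-1}$. Then $u^{q-1}H\subset H^{[q]}$, and by induction $u^{Q-1}H\subset H^{[Q]}$ for all $Q=q^n$. By flatness of Frobenius,
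$$0\ne H\subset(H^{[Q]}:u^Q)=(H:u)^{[Q]}\quad\text{for all such }Q.$$
Krull's intersection theorem forces $(H:u)=R$. ∎

Write $\mathfrak a(q)=\prod\mathfrak a_i^{\lfloor t_i(q-1)\rfloor}$. The pair $(S,\mathfrak aS)$ is F-pure if, for all large $q$, some element of $\mathfrak a(q)S$ splits at level $q$. In that case the Proposition shows at once that $(R,I\mathfrak a)$ is F-pure.

Suppose instead that $(S,\mathfrak aS)$ is strongly F-regular, with $\mathfrak a_i\not\subset I$ as in [T1]. Then $S$ is an F-split domain, and $I$ is a minimal prime of $I\prod\mathfrak a_i$. Let $c\notin I$, and choose $b\in\prod\mathfrak a_i^{\lceil t_i\rceil+1}\setminus I$. By definition, there are $q_0$ and $d\in\mathfrak a(q_0)$ such that $bcd$ splits in $S$ at level $q_0$.

Composing with a Frobenius splitting shows that $(bcd)^{q'}$ splits in $S$ at level $q=q_0q'$, for every power $q'$ of $p$. Hence so does its factor $c(bd)^{q'}\in c\,\mathfrak a(q)$. By the Proposition, for every $q\ge q_0$ some element of $c\,I^{q-1}\mathfrak a(q)$ splits in $R$ at level $q$. Thus $(R,I\mathfrak a)$ is purely F-regular.
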